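# Every subset of [2, ω₁] is a set of attainable F-Borel complexities

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a Tychonoff space $X$, let $\operatorname{Compl}(X)$ be the set of exact $\mathcal F$-Borel classes of $X$ in its compactifications. Kovařík proved that every closed interval in $[2,\omega_1]$ has this form, and conjectured that $\operatorname{Compl}(X)$ is always a closed interval. We prove in ZFC that *every* subset of $[2,\omega_1]$ has this form. This determines all possible sets $\operatorname{Compl}(X)$ and refutes both parts of the conjecture. It also gives a space that is $\mathcal F$-Borel in every compactification, with no countable bound on the class.

## 1. Introduction

All spaces are Tychonoff. We use the notation of [K3, Chapter IV], published as [K2]. Let $\mathcal F_0(Z)$ be the family of closed subsets of $Z$. For $0<\alpha<\omega_1$, the class $\mathcal F_\alpha(Z)$ consists of the countable unions (for odd $\alpha$) or countable intersections (for even $\alpha$) of sets from earlier classes. Limit ordinals are even, and $\mathcal F_2=F_{\sigma\delta}$. Finally, $\mathcal F_{\omega_1}(Z)$ is the class of Suslin-$\mathcal F$ sets.

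Let $\operatorname{Compl}(X,Z)$ be the least $\alpha\le\omega_1$ with $X\in\mathcal F_\alpha(Z)$, if there is one, and put
$$\operatorname{Compl}(X)=\{\operatorname{Compl}(X,cX): cX\text{ is a compactification of }X\}.$$
Problem IV.1.5 of [K3] asks which subsets of $[0,\omega_1]$ have this form.

### Previous results

We use the following facts from [K3, Proposition IV.1.7].

* **(F1)** $\operatorname{Compl}(X)\neq\emptyset$ if and only if $X$ is $\mathcal K$-analytic. If $\operatorname{Compl}(X)$ contains $0$ or $1$, then it is $\{0\}$ or $\{1\}$.
* **(F2)** For every $\alpha\le\omega_1$ there is a space with $\operatorname{Compl}(X)=\{\alpha\}$.

Talagrand [T] constructed a space with $\{2,\omega_1\}\subseteq\operatorname{Compl}(X)$. Kovařík [K1, K2] computed the complexities of variants of this space. The best previous result that I know of is his theorem that **every closed interval in $[2,\omega_1]$ equals $\operatorname{Compl}(X)$ for some $X$** [K3, Theorem IV.2.2]. He conjectured that for $\mathcal K$-analytic $X$ the set $\operatorname{Compl}(X)$ is always (i) an interval and (ii) closed [K3, Conjecture IV.2.3].

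### New results

**Theorem A.** *For every $C\subseteq[2,\omega_1]$ there is a space $X$ with $\operatorname{Compl}(X)=C$. Hence the sets of the form $\operatorname{Compl}(X)$ are exactly $\{0\}$, $\{1\}$ and the subsets of $[2,\omega_1]$.*

The set $\{2,4\}$ refutes part (i) of the conjecture, and $[2,\omega)$ refutes part (ii). The set $[2,\omega_1)$ gives a space that is $\mathcal F$-Borel in every compactification but is not absolutely $\mathcal F_\alpha$ for any $\alpha<\omega_1$. This answers [K3, Problem III.5.16(ii)] negatively.

Theorem A follows from two constructions.

**Theorem B.** *For every $\gamma\in[3,\omega_1]$ there is a space $X$ with $\operatorname{Compl}(X)=\{2,\gamma\}$.*

**Theorem C.** *Let $(X_i)_{i\in I}$ be a nonempty family of spaces with $2\in\operatorname{Compl}(X_i)$ for all $i$. Then there is a space $X$ with $\operatorname{Compl}(X)=\bigcup_{i\in I}\operatorname{Compl}(X_i)$.*

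Section 2 proves Theorem C and deduces Theorem A. Sections 3–6 prove Theorem B.

### Standard facts

For a compactification $cX$, the canonical map $q:\beta X\to cX$ satisfies $q^{-1}(x)=\{x\}$ for $x\in X$ [E, Theorem 3.5.7]. Conversely, consider a closed equivalence relation on $\beta X$ in which the points of $X$ have singleton classes. Its quotient is a compactification of $X$.

The classes $\mathcal F_\alpha$ increase with $\alpha$ and are stable under finite unions and intersections. So if $Z$ is the union of closed sets $Z_1,\dots,Z_n$, then
$$\operatorname{Compl}(X,Z)=\max_{i\le n}\operatorname{Compl}(X\cap Z_i,Z_i).\tag{1}$$

## 2. Unions

**Proof of Theorem C.** Let $K=\beta(\bigoplus_iX_i)$. The closures of the $X_i$ are pairwise disjoint clopen copies of the spaces $\beta X_i$. Put
$$N=K\setminus\bigcup_i\beta X_i,\qquad X=N\cup\bigcup_iX_i.$$
Then $K=\beta X$. This construction is a variant of the zoom spaces of [K3, §IV.4.1].

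Write $X_i=\bigcap_n\bigcup_lF^i_{nl}$ with $F^i_{nl}$ closed in $\beta X_i$. The sets $F_{nl}=N\cup\bigcup_iF^i_{nl}$ are closed in $K$, and $X=\bigcap_n\bigcup_lF_{nl}$. So $X\in\mathcal F_2(K)$.

Let $q:K\to cX$ be the canonical map onto a compactification. We claim that only finitely many $\beta X_i$ meet a non-singleton fibre of $q$.

Suppose not. Choose distinct indices $i_n$ and points $p_n\in\beta X_{i_n}$ and $p_n'\ne p_n$ with $q(p_n')=q(p_n)$. Join $n\neq l$ by an edge if $p_n'\in\beta X_{i_l}$ or $p_l'\in\beta X_{i_n}$. Any four vertices span at most four edges, so Ramsey's theorem gives an infinite independent set. We may therefore assume that $p_n'\notin\beta X_{i_l}$ for $n\ne l$.

Defining a function separately on each summand, we obtain a continuous $f:K\to[0,1]$ with $f(p_n)=1$ and $f(p_n')=0$ for all $n$. Let $p,p'$ be the limits of these two sequences along a free ultrafilter. Then $p\in N\subseteq X$, $p\ne p'$ and $q(p)=q(p')$. This contradiction proves the claim.

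Take a finite nonempty $I_0\subseteq I$ such that $K'=K\setminus\bigcup_{i\in I_0}\beta X_i$ meets no non-singleton fibre. Then $X\cap q(K')$ is $F_{\sigma\delta}$ in $q(K')$. Each $q(\beta X_i)$ is a compactification of $X_i$ and meets $X$ exactly in $X_i$. By (1) and (F1),
$$\operatorname{Compl}(X,cX)=\max_{i\in I_0}\operatorname{Compl}(X_i,q(\beta X_i))\in\bigcup_i\operatorname{Compl}(X_i).$$

Conversely, each compactification $cX_i$ gives a compactification $cX_i\oplus(K\setminus\beta X_i)$ of $X$, in which $X$ has complexity $\operatorname{Compl}(X_i,cX_i)$. ∎

**Proof of Theorem A from Theorem B.** For $C=\emptyset$, take any space that is not $\mathcal K$-analytic. Otherwise let $\alpha=\min C$. By Theorems B and C and (F2), there are spaces with $\operatorname{Compl}(X')=C\cup\{2\}$ and $\operatorname{Compl}(X'')=\{\alpha\}$. By (1),
$$\operatorname{Compl}(X'\oplus X'')=\{\max(\xi,\alpha):\xi\in C\cup\{2\}\}=C.$$
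The last assertion follows from (F1) and (F2). ∎

## 3. Two lemmas on ranks

Let $P=\omega^\omega$. For $s\in\omega^{<\omega}$, let $N_s=\{m\in P:s\subseteq m\}$.

For a node $s$ of a tree $T\subseteq\omega^{<\omega}$, put $\operatorname{rk}_T(s)=\infty$ if $s$ lies on an infinite branch. Otherwise put
$$\operatorname{rk}_T(s)=\sup\{\operatorname{rk}_T(s^\frown n)+1:s^\frown n\in T\}.$$
Write $\operatorname{rk}T=\operatorname{rk}_T(\emptyset)$, and give the empty tree rank $-1$. The rank of a finite union of trees is the maximum of their ranks.

Using ordinal multiplication, define the increasing function
$$\rho(2\eta)=\omega\eta,\qquad \rho(2\eta+1)=\omega\eta+1.$$
In particular $\rho(\omega_1)=\omega_1$.

The first lemma is the classical computation of the class of a rank condition; compare [K3, §IV.6.3].

**Lemma 1.** *Let $F_s$, $s\in\omega^{<\omega}$, be closed subsets of $Z$ with $F_t\subseteq F_s$ for $s\subseteq t$. Put $T_z=\{s:z\in F_s\}$. Then for every $\alpha<\omega_1$,*
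$$\{z:\operatorname{rk}T_z\ge\rho(\alpha)\}\in\mathcal F_\alpha(Z).$$

*Proof.* Put $R^\xi_s=\{z\in F_s:\operatorname{rk}_{T_z}(s)\ge\xi\}$. Then $R^0_s=F_s$ and $R_s^{\xi+1}=\bigcup_nR^\xi_{s^\frown n}$, and $R^\xi_s=\bigcap_{\xi'<\xi}R_s^{\xi'}$ for limit $\xi$. Induction on $\eta$ gives $R_s^{\omega\eta}\in\mathcal F_{2\eta}$ and $R_s^{\omega\eta+n}\in\mathcal F_{2\eta+1}$ for $n<\omega$. ∎

The second lemma is a form of Talagrand's Baire category argument [T], as refined in [K3, §IV.7.3]. For a family $\mathcal C$ of subsets of $Z$, define $\mathcal F_\alpha[\mathcal C]$ like $\mathcal F_\alpha(Z)$, starting from $\mathcal C$ instead of the closed sets. For $\alpha<\omega_1$, every member of $\mathcal F_\alpha(Z)$ lies in $\mathcal F_\alpha[\mathcal C]$ for some countable family $\mathcal C$ of closed sets.

For a sequence $\tau:\omega\to P$, define the tree
$$T(\tau)=\{s:\tau^{-1}(N_s)\text{ is infinite}\}.$$

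**Lemma 2.** *Let $\alpha<\omega_1$, let $D\in\mathcal F_\alpha[\mathcal C]$, and let $x:P\to D$ be any map. Let $(A_n)_{n<\omega}$ be a partition of $\omega$ into infinite sets. Then there are $C_n\in\mathcal C$ and $\tau:\omega\to P$ such that*
$$\bigcap_nC_n\subseteq D,\qquad x(\tau(k))\in C_n\ \text{ for }k\in A_n,\qquad \operatorname{rk}T(\tau)<\rho(\alpha+1).$$

*Proof.* Call a subset of $P$ *thick at $s$* if its intersection with $N_t$ is non-meagre for every $t\supseteq s$. A non-meagre subset of $N_s$ is thick at some $t\supseteq s$. We prove the following by induction on $\alpha$.

> If $D'\in\mathcal F_\alpha[\mathcal C]$ and $x^{-1}(D')$ is thick at $s$, then there are a nonempty antichain $\mathsf A$ of extensions of $s$ and sets $C^t\in\mathcal C$, $t\in\mathsf A$, such that $\bigcap_tC^t\subseteq D'$, each $x^{-1}(C^t)$ is thick at $t$, and $s$ has rank less than $\rho(\alpha+1)$ in the tree generated by $\mathsf A$.

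For $\alpha=0$, take $\mathsf A=\{s\}$ and $C^s=D'$.

For odd $\alpha$, write $D'=\bigcup_nD_n$ with each $D_n$ of lower class. Some $x^{-1}(D_n)$ is thick at some $t\supseteq s$. Use the antichain and sets given for $D_n$ and $t$. The rank of $t$ is less than $\rho(\alpha)$, and the rank of $s$ exceeds it by a finite amount. So the rank of $s$ is below the limit ordinal $\rho(\alpha+1)$.

For even $\alpha>0$, write $D'=\bigcap_nD_n$ with each $D_n$ of lower class. Apply the hypothesis to $D_n$ at $s^\frown n$ for each $n$, and take the union of the antichains. Each $s^\frown n$ has rank less than $\rho(\alpha)$, so $s$ has rank at most $\rho(\alpha)<\rho(\alpha+1)$.

Now apply this statement to $D$ at $s=\emptyset$. Enumerate $\mathsf A$ as $(t_n)$, with repetitions allowed, and put $C_n=C^{t_n}$. For $k\in A_n$, choose $\tau(k)\in N_{t_n{}^\frown k}\cap x^{-1}(C_n)$.

Suppose that $s$ is outside the tree generated by $\mathsf A$, and that $s\subseteq\tau(k)$ with $k\in A_n$. Then $s\supseteq t_n{}^\frown k$. Since $\mathsf A$ is an antichain, this determines $k$. Hence $T(\tau)$ is contained in the tree generated by $\mathsf A$. ∎

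## 4. An ideal on a singular cardinal

Fix $\gamma\in[3,\omega_1]$ for the rest of the paper. The set of *colours* is
$$\mathcal T=\{\tau:\omega\to P\ :\ \operatorname{rk}T(\tau)<\rho(\gamma)\}.$$
It is nonempty and has size at most $\mathfrak c$. Put
$$\theta=\mathfrak c^+,\qquad\mu=\beth_\theta.$$
Then $\mu$ is a strong limit cardinal of cofinality $\theta$, and $2^\theta<\mu$. Call a set *small* if its size is less than $\mu$. A union of $\mathfrak c$ small sets is small.

Every compactification of our space $X$ will be obtained by identifying points of $\beta X\setminus X$. Identifications over a small subset of $\mu$ will not raise the complexity above $2$. The ideal built in this section ensures that any identifications which do raise it spread, by taking limits, to every colour. This will force the complexity up to $\gamma$.

The recursion is an almost disjoint refinement by counting, in the spirit of van Douwen's technique [vD]. Recall that a set of size $\mu$ has $2^\mu$ subsets of size $\theta$ whose pairwise intersections have size less than $\theta$. Indeed, take the sets $\{(i,A\cap\beth_i):i<\theta\}$ for $A\subseteq\mu$.

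A *task* is a pair $(\mathcal D,\tau)$, where $\tau\in\mathcal T$ and $\mathcal D$ is a family of $\mu$ pairwise disjoint nonempty subsets of $\mu$, each of size at most $\theta$. There are at most $2^\mu$ tasks. List them as $(\mathcal D^\zeta,\tau_\zeta)$, $\zeta<2^\mu$, so that each appears $2^\mu$ times.

We recursively choose $\mathcal D_\zeta\subseteq\mathcal D^\zeta$ of size $\theta$ and put $B_\zeta=\bigcup\mathcal D_\zeta$. Say that $B\subseteq\mu$ *hits* $\zeta$ if it meets $\theta$ members of $\mathcal D_\zeta$. We require that
$$B_\eta\text{ does not hit }\zeta\quad\text{for }\eta<\zeta.\tag{2}$$

To arrange this, take an almost disjoint family as above on the set $\mathcal D^\zeta$. Each $B_\eta$ meets at most $\theta$ members of $\mathcal D^\zeta$, so it rules out at most $2^\theta$ members of the almost disjoint family. Since $|\zeta|\cdot2^\theta<2^\mu$, some member remains, and we take it as $\mathcal D_\zeta$.

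In the space $\beta\mu$ of ultrafilters on $\mu$, put
$$Z_\zeta=\bigcap\Big\{\overline{\textstyle\bigcup(\mathcal D_\zeta\setminus\mathcal E)}:\mathcal E\subseteq\mathcal D_\zeta,\ |\mathcal E|<\theta\Big\}\subseteq\overline{B_\zeta}.$$
By compactness, $\overline B$ meets $Z_\zeta$ if and only if $B$ hits $\zeta$. So by (2) the sets $Z_\zeta$ are pairwise disjoint. Define
$$J(B)=\{\tau_\zeta:B\text{ hits }\zeta\},\qquad \mathcal B=\{B\subseteq\mu:|B|\le\theta\text{ and }J(B)\text{ is finite}\}.$$
Since $J(B\cup B')=J(B)\cup J(B')$, the family $\mathcal B$ is an ideal. It contains all singletons.

**Lemma 3.** *Let $(\mathcal D,\tau)$ be a task such that $\mathcal D\subseteq\mathcal B$ and $J$ is constant on $\mathcal D$. Then for $2^\mu$ indices $\zeta$ we have $\mathcal D_\zeta\subseteq\mathcal D$, $\tau_\zeta=\tau$ and $B_\zeta\in\mathcal B$.*

*Proof.* Let $\zeta$ be any index of this task, and let $J_0$ be the constant value of $J$. Suppose that $B_\zeta$ hits some $\eta\neq\zeta$. By (2) we have $\eta<\zeta$, and $B_\zeta\cap B_\eta$ is covered by fewer than $\theta$ members of $\mathcal D_\zeta$. As $\theta$ is regular, one of these members hits $\eta$. Thus $J(B_\zeta)\subseteq J_0\cup\{\tau\}$, which is finite. ∎

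## 5. The space

### 5.1. A σ-compact part

Define the open sets
$$Y=\bigcup_{B\in\mathcal B}\overline B\subseteq\beta\mu,\qquad O=\bigcup_{B\in\mathcal B}\overline{B\times\omega}\subseteq\beta(\mu\times\omega).$$
Let $M=O\cup\{\infty\}$ be the one-point compactification of $O$. The two projections extend to continuous maps $b:O\to Y$ and $u:O\to\beta\omega$. We identify $u^{-1}(\omega)$ with $Y\times\omega$, and put
$$W=\{\infty\}\cup(Y\times\omega),\qquad R=M\setminus W=u^{-1}(\beta\omega\setminus\omega).$$
The space $W$ is $\sigma$-compact, since each $\{\infty\}\cup u^{-1}(k)$ is compact.

For small $U\subseteq\mu$, let $O_U=\{p\in O:U\times\omega\in p\}$. This set is clopen in $O$, and it is small because $\mu$ is a strong limit. Let $r_U:M\to M$ be the continuous map that fixes $O_U$ and sends all other points to $\infty$. For $B\in\mathcal B$ the set $O_B$ is compact, and every compact subset of $O$ lies in such a set.

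For $m\in P$ and $s\in\omega^{<\omega}$, put
$$H_m=\{(y,k)\in Y\times\omega:\text{ for some }\zeta,\ y\in Z_\zeta\text{ and }\tau_\zeta(k)=m\},$$
$$L_s=\{\infty\}\cup\overline{\textstyle\bigcup_{m\in N_s}H_m}\subseteq M.$$

**Lemma 4.** *Let $B\in\mathcal B$ and $\Phi\subseteq R\cap O_B$, and put $T=\{s:\Phi\cap L_s\neq\emptyset\}$. Then $\operatorname{rk}T<\rho(\gamma)$. If $u(\Phi)$ is finite, then $T$ is finite. In particular, $\bigcap_nL_{m|n}\subseteq W$ for every $m\in P$.*

*Proof.* If $(y,k)\in H_m\cap O_B$, then $m=\tau(k)$ for some $\tau\in J(B)$. The set $O_B$ is open and $J(B)$ is finite. So for each $p\in\Phi\cap L_s$ there is $\tau\in J(B)$ with $\tau^{-1}(N_s)\in u(p)$.

Since $u(p)$ is a free ultrafilter, $T\subseteq\bigcup_{\tau\in J(B)}T(\tau)$. This gives the rank bound. For a fixed $\tau$ and a fixed free ultrafilter $v$, the nodes $s$ with $\tau^{-1}(N_s)\in v$ form a chain in the well-founded tree $T(\tau)$, so there are finitely many of them. This gives the second assertion. The third follows by taking $\Phi$ to be a singleton. ∎

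### 5.2. Attaching further points

Consider the discrete set
$$\Omega=\{(m,w):m\in P,\ w\subseteq H_m\}.$$
Put $\Omega_s=\{(m,w)\in\Omega:m\in N_s\}$ and
$$S=\bigcup_{m\in P}\bigcap_n\overline{\Omega_{m|n}}\subseteq\beta\Omega.$$
Note that $\Omega\subseteq S$.

The letter $V$ will always denote a small subset of $Y\times\omega$. Put
$$\Delta_V=\{(m,w)\in\Omega:|w\cap V|\ge2\},\qquad E=\beta\Omega\setminus\bigcup_V\overline{\Delta_V}.$$
The set $E$ is closed. Any countably many sets $\Delta_V$ are contained in a single one.

Define $\pi_V(m,w)$ to be the unique point of $w\cap V$ if $|w\cap V|=1$, and $\infty$ otherwise. Extend this to a continuous map $\pi_V:\beta\Omega\to M$. By the definitions and Lemma 4,
$$\pi_V(\overline{\Omega_s})\subseteq L_s,\qquad \pi_V(S)\subseteq W.\tag{3}$$

Let $g\in E$. If for some $V$ we have $w\cap V\ne\emptyset$ for $g$-almost all $(m,w)$, then for each $V'\supseteq V$ we have $w\cap V'=w\cap V$ for $g$-almost all $(m,w)$. If there is no such $V$, then $\pi_V(g)=\infty$ for all $V$. In both cases $\pi_V(g)$ has the same value for all sufficiently large $V$. Call this value $\pi(g)$.

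For small $U\subseteq\mu$, put $V_U=O_U\cap W$. If $V\supseteq V_U$, then $r_U\circ\pi_V=\pi_{V_U}$ on $\Omega\setminus\Delta_V$. Therefore
$$r_U\circ\pi=\pi_{V_U}\quad\text{on }E.\tag{4}$$
The maps $r_B$, $B\in\mathcal B$, separate the points of the compact space $M$, so they generate its topology. By (4), the map $\pi:E\to M$ is continuous.

Let $K$ be the quotient of $M\oplus\beta\Omega$ that identifies each $g\in E$ with $\pi(g)$. The equivalence relation is closed, so $K$ is compact Hausdorff. It contains $M$ as a closed subspace. The natural map $j:\beta\Omega\to K$ equals $\pi$ on $E$ and maps $\beta\Omega\setminus E$ bijectively onto $K\setminus M$. Our space is
$$X=W\cup j(S)\subseteq K.$$

Put $\widehat L_s=L_s\cup j(\overline{\Omega_s})$. By (3) and Lemma 4,
$$X\cap M=W,\qquad \widehat L_s\cap M=L_s,\qquad X=W\cup\bigcup_{m\in P}\bigcap_n\widehat L_{m|n}.\tag{5}$$

**Lemma 5.** $K=\beta X$.

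*Proof.* We first show that $S\cap E$ is dense in $E$. By compactness, a set $D\subseteq\Omega$ satisfies $\overline D\cap E=\emptyset$ exactly when $D\subseteq\Delta_V$ for some $V$. Such sets form a $\sigma$-ideal. So if $\overline D$ meets $E$, we can recursively choose $m\in P$ such that $\overline{D\cap\Omega_{m|n}}$ meets $E$ for all $n$. By compactness, $\overline D$ meets $S\cap E$.

Clearly $X$ is dense in $K$. Let $f:X\to[0,1]$ be continuous. Its restriction to $\mu\times\omega$ extends to a continuous function $f_1$ on $O$, which agrees with $f$ on $Y\times\omega$ by density. Put $f_1(\infty)=f(\infty)$. For each $\varepsilon>0$ there is $B\in\mathcal B$ with $|f-f(\infty)|\le\varepsilon$ on $W\setminus O_B$. By density, the same bound holds for $f_1$ on $M\setminus O_B$. So $f_1$ is continuous on $M$.

Since $\Omega\subseteq S$, the function $f\circ j|_S$ extends to a continuous function $f_2$ on $\beta\Omega$. We have $f_2=f_1\circ\pi$ on $S\cap E$, and hence on $E$. Thus $f_1$ and $f_2$ together define a continuous extension of $f$ to $K$. ∎

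The attached points serve to prove the next lemma.

**Lemma 6.** *Let $\mathcal C$ be a countable family of closed subsets of $K$, and let $m\in P$. There is $x_m\in X$ such that all but at most $\mu$ points of $H_m$ belong to every $C\in\mathcal C$ that contains $x_m$.*

*Proof.* For $x\in K$, write $c(x)=\{C\in\mathcal C:x\in C\}$. Put
$$\Gamma=\{c(j(m,w)):w\subseteq H_m\}.$$
Then $|\Gamma|\le\mathfrak c$, and all the points $j(m,w)$ lie in $X$. Suppose the lemma fails. Then for each $c\in\Gamma$, the set $I_c=\{x\in H_m:c\not\subseteq c(x)\}$ has size at least $\mu^+$.

For $x\in I_c$ there is a small set $V_{c,x}\ni x$ such that
$$\text{no }w\subseteq H_m\text{ satisfies both }c(j(m,w))=c\text{ and }w\cap V_{c,x}=\{x\}.\tag{6}$$
Otherwise the sets
$$\{(m,w):c(j(m,w))=c,\ w\cap V=\{x\}\},\qquad V\ni x,$$
would form a filter base. An ultrafilter $g$ extending it lies in $E$ and satisfies $j(g)=\pi(g)=x$. By continuity of $j$, the point $x$ then belongs to every member of $c$, contrary to $x\in I_c$.

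Since $\operatorname{cf}\mu>\mathfrak c$, there is a cardinal $\nu$ with $\mathfrak c\le\nu<\mu$ such that, for each $c$, at least $\mu^+$ points $x\in I_c$ have $|V_{c,x}|\le\nu$. Each of these sets $V_{c,x}$ arises from at most $\nu$ points $x$.

The $\Delta$-system theorem [Ku, Theorem II.1.6] says that among $(2^\nu)^+$ sets of size at most $\nu$, there are $(2^\nu)^+$ whose pairwise intersections all equal one set, called the root. As $(2^\nu)^+<\mu$, we obtain $I_c'\subseteq I_c$ of size $(2^\nu)^+$ such that the sets $V_{c,x}$, $x\in I'_c$, are distinct, have size at most $\nu$, and form a $\Delta$-system with a root $V_c$.

Well-order $\Gamma$, and recursively choose $x_c\in I_c'$ so that:

* $x_c$ lies in none of the roots and in none of the earlier sets $V_{c',x_{c'}}$;
* $V_{c,x_c}\setminus V_c$ contains none of the earlier points $x_{c'}$.

Each step excludes at most $\nu$ candidates. Now $w=\{x_c:c\in\Gamma\}$ satisfies $w\cap V_{c,x_c}=\{x_c\}$ for every $c\in\Gamma$. Taking $c=c(j(m,w))$ contradicts (6). ∎

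## 6. Proof of Theorem B

Let $cX$ be any compactification, and let $q:K\to cX$ be the canonical map. Put $F_s=q(\widehat L_s)$. By (5) and compactness,
$$X=W\cup\bigcup_{m\in P}\bigcap_nF_{m|n}.\tag{7}$$

A *main fibre* is a set $q^{-1}(z)$, with $z\in cX\setminus X$, that is contained in $M$. It is a compact subset of $R$, so it lies in $O_B$ for some $B\in\mathcal B$.

### 6.1. The complexity is at most γ

**Lemma 7.** *There is an $F_{\sigma\delta}$ set $G$ with $X\subseteq G\subseteq cX$ such that $q^{-1}(z)$ is a main fibre for every $z\in G\setminus X$.*

*Proof.* The compact sets $Q_s=\overline{\Omega_s}\setminus\bigcup_n\overline{\Omega_{s^\frown n}}$ have union $\beta\Omega\setminus S$. Hence every $z\in cX\setminus X$ whose fibre is not main belongs to one of the countably many sets $\Sigma_s=q(j(Q_s\setminus E))$.

Each countable subset of $\Sigma_s$ lies in $q(j(Q_s\cap\overline{\Delta_V}))$ for some $V$. This is a compact subset of $cX\setminus X$. By (7), the tree $T^s=\{t:F_t\cap\Sigma_s\neq\emptyset\}$ therefore has no infinite branch.

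Thus the $F_\sigma$ set $W\cup\bigcup_{t\notin T^s}F_t$ contains $X$ and misses $\Sigma_s$. Let $G$ be the intersection of these sets over all $s$. ∎

**Lemma 8.** $\operatorname{Compl}(X,cX)\le\gamma$.

*Proof.* For $\gamma=\omega_1$ this follows from (7). Let $\gamma<\omega_1$, and put $T_z=\{s:z\in F_s\}$. For $z\in X\setminus W$, the tree $T_z$ has an infinite branch. For $z\in G\setminus X$, Lemma 4 and (5) give $\operatorname{rk}T_z<\rho(\gamma)$. Hence
$$X=W\cup\big(G\cap\{z:\operatorname{rk}T_z\ge\rho(\gamma)\}\big).$$
By Lemma 1, this set belongs to $\mathcal F_\gamma(cX)$. ∎

### 6.2. A dichotomy

Call $cX$ *tame* if there is a small $U\subseteq\mu$ such that $u(\Phi\setminus O_U)$ is finite for every main fibre $\Phi$.

**Lemma 9.** *If $cX$ is tame, then $X\in\mathcal F_2(cX)$.*

*Proof.* Let $U$ witness tameness. By (4), the maps $r_U$ on $M$ and $\pi_{V_U}$ on $\beta\Omega$ induce a continuous map $r:K\to M$. By (3), $r(X)\subseteq W$. So the sets
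$$G_n=r^{-1}(W)\cap\Big(W\cup\bigcup_{|s|=n}\widehat L_s\Big)$$
are $\sigma$-compact and contain $X$.

Let $\Phi$ be a main fibre. The map $r$ fixes each point of $\Phi\cap O_U$, so this set misses $r^{-1}(W)$. By Lemma 4 and (5), the set $\Phi\setminus O_U$ meets only finitely many $\widehat L_s$. Hence $\Phi\cap G_n=\emptyset$ for large $n$. It follows that $X=G\cap\bigcap_nq(G_n)$. ∎

**Lemma 10.** *If $cX$ is not tame, then $X\notin\mathcal F_\alpha(cX)$ for every $\alpha<\gamma$.*

*Proof.* **Step 1: many fibres of the same shape.** We recursively choose pairwise disjoint sets $D_\xi\in\mathcal B$ and main fibres $\Phi_\xi$, for $\xi<\mu$, such that $u(\Phi_\xi\cap O_{D_\xi})$ is infinite.

At stage $\xi$, the set $U=\bigcup_{\eta<\xi}D_\eta$ has size at most $|\xi|\cdot\theta<\mu$. Since $cX$ is not tame, there is a main fibre $\Phi_\xi$ with $u(\Phi_\xi\setminus O_U)$ infinite. Take $B\in\mathcal B$ with $\Phi_\xi\subseteq O_B$, and put $D_\xi=B\setminus U$.

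An infinite subset of $\beta\omega$ meets each member of some infinite disjoint family of clopen sets. So for each $\xi$ there is a partition $(A^\xi_n)_{n<\omega}$ of $\omega$ such that every $\overline{A_n^\xi}$ meets $u(\Phi_\xi\cap O_{D_\xi})$. Its pieces are infinite, because they belong to free ultrafilters.

There are at most $\mathfrak c$ possible pairs $\big(J(D_\xi),(A_n^\xi)_n\big)$, and $\operatorname{cf}\mu>\mathfrak c$. So one pair occurs $\mu$ times. We obtain:

* a disjoint family $\mathcal D\subseteq\mathcal B$ of $\mu$ nonempty sets on which $J$ is constant;
* a partition $(A_n)$ of $\omega$ into infinite sets;
* points $p_{D,n}\in R\cap O_D$, for $D\in\mathcal D$ and $n<\omega$, such that $A_n\in u(p_{D,n})$ and $q(p_{D,n})$ does not depend on $n$.

**Step 2: choosing a colour.** Suppose that $X\in\mathcal F_\alpha[\mathcal C]$, where $\alpha<\gamma$ and $\mathcal C$ is a countable family of closed subsets of $cX$. Apply Lemma 6 to $\{q^{-1}(C):C\in\mathcal C\}$ for each $m\in P$. This gives points $x_m\in X$ and a set $\Xi\subseteq Y\times\omega$ of size at most $\mu$ such that
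$$x_m\in C\in\mathcal C\quad\Longrightarrow\quad H_m\setminus\Xi\subseteq q^{-1}(C).\tag{8}$$

Apply Lemma 2 to the map $m\mapsto x_m$ and the partition $(A_n)$. We get $C_n\in\mathcal C$ and $\tau:\omega\to P$ such that $\bigcap_nC_n\subseteq X$ and $x_{\tau(k)}\in C_n$ for $k\in A_n$. Moreover $\operatorname{rk}T(\tau)<\rho(\alpha+1)\le\rho(\gamma)$, so $\tau\in\mathcal T$.

By Lemma 3, there are $2^\mu$ indices $\zeta$ with $\mathcal D_\zeta\subseteq\mathcal D$, $\tau_\zeta=\tau$ and $B_\zeta\in\mathcal B$. The corresponding sets $Z_\zeta$ are pairwise disjoint subsets of $Y$. So we can fix such a $\zeta$ with $(Z_\zeta\times\omega)\cap\Xi=\emptyset$. Since $Z_\zeta\times\{k\}\subseteq H_{\tau(k)}$, (8) gives
$$Z_\zeta\times A_n\subseteq q^{-1}(C_n)\quad\text{for every }n.\tag{9}$$

**Step 3: passing to the limit.** Let $\mathcal U$ be an ultrafilter on $\mathcal D_\zeta$ all of whose members have size $\theta$. In the compact set $R\cap O_{B_\zeta}$, put
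$$p_n=\lim_{D\to\mathcal U}p_{D,n}.$$
The point $z=q(p_n)$ does not depend on $n$. It lies outside $X$, because $p_n\in R$.

We claim that $p_n\in\overline{Z_\zeta\times A_n}$. Consider a basic neighbourhood $\overline\Lambda$ of $p_n$, where $\Lambda\in p_n$. We may assume that $\Lambda\subseteq B_\zeta\times A_n$. For $\theta$ sets $D\in\mathcal D_\zeta$ we have $\Lambda\in p_{D,n}$, and then $\Lambda$ meets $D\times\omega$.

Since $\theta$ is regular and uncountable, there is $k\in A_n$ such that the section $\{\xi:(\xi,k)\in\Lambda\}$ hits $\zeta$. Thus $\overline\Lambda$ meets $Z_\zeta\times\{k\}$, which proves the claim.

By (9), $z\in\bigcap_nC_n\subseteq X$. This is a contradiction. ∎

### 6.3. Both cases occur

The compactification $K=\beta X$ is tame, since its fibres are singletons.

For the other case, identify $p,p'\in R$ whenever $b(p)=b(p')$, and make no other identifications in $K$. Since $b^{-1}(\overline B)=O_B$ is compact for $B\in\mathcal B$, the map $b$ extends continuously from $M$ to the one-point compactification of $Y$. The set $R\cup\{\infty\}$ is compact, so this equivalence relation is closed.

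The points of $X$ have singleton classes, so the quotient is a compactification of $X$. For each $\xi<\mu$ it has the main fibre $R\cap O_{\{\xi\}}$, whose image under $u$ is $\beta\omega\setminus\omega$. This fibre is disjoint from $O_U$ whenever $\xi\notin U$. So the compactification is not tame.

By Lemmas 8 and 10, $X$ has complexity exactly $\gamma$ in every compactification that is not tame. In particular, $X$ is not $\sigma$-compact. By Lemma 9, it therefore has complexity exactly $2$ in every tame compactification. Hence $\operatorname{Compl}(X)=\{2,\gamma\}$. This proves Theorem B and completes the proof of Theorem A. ∎

**Remark.** The spaces in Theorem B have cardinality greater than $\beth_{\mathfrak c^+}$. The proof does not determine which sets occur for spaces of size at most $\mathfrak c$, or for Banach spaces with the weak topology.
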